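# The spectral gap of a reversible Markov chain is learned at the cover time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants and for every finite ergodic reversible Markov chain, how long a single trajectory must be to certify the spectral gap within a factor of two at confidence $1-\delta$. The answer is $T_\delta=t_{\rm cov}+t_{\rm hit}\log(1/\delta)$. Relative error $\varepsilon$ is achieved in $O(T_\delta/\varepsilon^2)$ steps, by a point estimator, by a fully empirical confidence interval, and by a stopping rule. The same results hold for the absolute gap $\gamma_\star$ after adding $\log(1/\delta)/\gamma_\star$ to $T_\delta$. The best previous bound was $\tilde O(1/(\pi_\star\gamma_\star\varepsilon^2))$. Ours is never of larger order, and can be smaller by a factor of the number of states. We also find the minimax rate, including its logarithmic factor.

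## 1. Introduction

Let $P$ be an irreducible reversible transition matrix on a known set $V$ of $d\ge2$ states. Let $\pi$ be its stationary law, $\pi_\star=\min_x\pi(x)$, and $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_d$ its eigenvalues. Put
$$\gamma=1-\lambda_2,\qquad \gamma_\star=\min(1-\lambda_2,\,1+\lambda_d).$$
Statements about $\gamma_\star$ assume that $P$ is ergodic. We observe one path $X_0,\dots,X_n$, whose initial law is arbitrary unless stated otherwise. The letter $C$ and the symbols $\lesssim,\asymp$ refer to universal constants.

### Previous results

Hsu, Kontorovich, Levin, Peres and Szepesvári [1] estimate $\gamma_\star$ with relative error $\varepsilon$ and confidence $1-\delta$ from a path of length
$$O\!\left(\frac{1}{\pi_\star\gamma_\star\varepsilon^2}\,\log\frac{d\log(2/\gamma_\star)}{\delta}\,\log\frac1{\varepsilon\pi_\star\gamma_\star\delta}\right).\tag{1}$$
To our knowledge this is still the best upper bound for reversible chains.

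At constant accuracy, the preprint of [1] states a worst-case lower bound of order $d\log d/\gamma_\star+1/\pi_\star$; the journal version has $d/\gamma_\star$ as the first term. Wolfer and Kontorovich [2] proved a lower bound of order $d\log(1/(d\delta))/(\gamma_\star\varepsilon^2)$ for $\delta<1/(8d)$.

The fully empirical intervals of [1] have relative width $\tilde O((\pi_\star\gamma_\star^3n)^{-1/2})$ as $n\to\infty$. That paper also proposes a stopping rule and conjectures that it is optimal up to logarithms. Later work refines the intervals and treats nonreversible chains [2, 3] and continuous state spaces [4]. Chan, Ding and Li [5] use multiple-cover times for the different task of learning every row of $P$.

### New results

Let $t_{\rm hit}$ be the largest expected hitting time between two states. Let $t_{\rm cov}$ be the expected time to visit all states from the worst starting state. Define
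$$T_\delta=t_{\rm cov}+t_{\rm hit}\log\frac1\delta,\qquad T^\star_\delta=T_\delta+\frac1{\gamma_\star}\log\frac1\delta .$$
Write $Q(x,y)=\pi(x)P(x,y)$ and $\mathcal E(f)=\frac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2$.

Let $N_{xy}$ count the observed transitions from $x$ to $y$, and set
$$\hat Q_n(x,y)=\frac{N_{xy}+N_{yx}}{2n},\quad \hat\pi_n(x)=\sum_y\hat Q_n(x,y),\quad \hat{\mathcal E}_n(f)=\frac1{2n}\sum_{t<n}\big(f(X_{t+1})-f(X_t)\big)^2 .$$
Once every state has been seen, $\hat P_n(x,y)=\hat Q_n(x,y)/\hat\pi_n(x)$ is irreducible and reversible. Let $\hat\lambda_j$ be its eigenvalues, $\hat\gamma_n$ its spectral gap, and $\hat T_n=T_\delta(\hat P_n)$. Before that time, set $\hat\gamma_n=0$ and $\hat T_n=\infty$.

**Theorem 1 (spectral approximation at the cover time).** Let $\varepsilon\in(0,1]$ and $\delta\in(0,\frac12]$, and put $\Delta_n=\varepsilon+CT_\delta/(\varepsilon n)$. With probability at least $1-\delta$, simultaneously for all $n\ge1$, $x\in V$ and $f:V\to\mathbb R$,
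$$|\hat\pi_n(x)-\pi(x)|\le\Delta_n\,\pi(x),\qquad|\hat{\mathcal E}_n(f)-\mathcal E(f)|\le\Delta_n\,\mathcal E(f).$$

The first inequality is a quantitative form of the blanket time theorem of Ding, Lee and Peres [6]. The new part is the second inequality.

**Theorem 2 (estimation).** Let $\varepsilon,\delta\in(0,\frac12]$. Put $r_n=C_0(\hat T_n/n)^{1/2}$, where $C_0$ is a sufficiently large universal constant.

**(a)** If $n\ge CT_\delta/\varepsilon^2$, then with probability at least $1-\delta$ we have $|\hat\gamma_n/\gamma-1|\le\varepsilon$. On the same event, every $1-\hat\lambda_j$ with $j\ge2$ and every $\hat\pi_n(x)$ has relative error at most $\varepsilon$.

**(b)** Let $I_n=[e^{-r_n}\hat\gamma_n,\,e^{r_n}\hat\gamma_n]$ if $r_n\le1$, and $I_n=[0,2]$ otherwise. For every $n$, with probability at least $1-\delta$ we have $\gamma\in I_n$. If $n\ge CT_\delta$, then on the same event $r_n\le(CT_\delta/n)^{1/2}$.

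**(c)** Let $\tau=\min\{n:r_n\le\varepsilon\}$. Then $|\hat\gamma_\tau/\gamma-1|\le\varepsilon$ with probability at least $1-\delta$, and $\mathbb E\tau\le CT_\delta/\varepsilon^2$.

**(d)** When these procedures are applied to the path $(X_t,\,t\bmod2)$, the guarantees for $\gamma$ hold for $\gamma_\star$, with $T^\star_\delta$ in place of $T_\delta$.

Any constant-factor approximation of $\hat T_n$ can be used instead, and one is computable in polynomial time [6].

The next theorem gives a matching lower bound for each individual chain. Let $g$ denote either $\gamma$ or $\gamma_\star$. Call a statistic $\underline g(X_0,\dots,X_n)$ *honest* if $\mathbb P(\underline g\le g)\ge1-\delta$ for every stationary ergodic reversible chain on $V$.

**Theorem 3 (optimality for every chain).** Let $\delta\le10^{-3}$ and let $P$ be any ergodic reversible chain. Suppose that an honest statistic, which may be designed with $P$ in mind, satisfies $\underline g\ge g(P)/2$ with probability at least $1-\delta$ under the stationary $P$-chain. Then $n\gtrsim T_\delta(P)$ if $g=\gamma$, and $n\gtrsim T^\star_\delta(P)$ if $g=\gamma_\star$.

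The left endpoint of $I_n$ attains these bounds up to constants.

**Theorem 4 (minimax rate).** Let $0<p\le1/(2d)$, $0<g_0\le1/4$, $\varepsilon\le1/20$ and $\delta\le1/10$. Consider all reversible chains on $d$ states with $\pi_\star\ge p$ and $\gamma_\star\ge g_0$. The least path length that allows estimation of $\gamma_\star$ with relative error $\varepsilon$ and confidence $1-\delta$ throughout this class is
$$\asymp\ \frac{\log(d/\delta)}{p\,g_0\,\varepsilon^2}.$$

We always have $T^\star_\delta\lesssim\log(d/\delta)/(\pi_\star\gamma_\star)$, by (2) below. So Theorem 2 improves (1) for every chain. The gain is often polynomial. For lazy simple random walk on $d$ vertices, with $\varepsilon$ and $\delta$ fixed, the orders are as follows.

| Graph | Bound (1), without its logarithms | Theorems 2 and 3 |
|---|---|---|
| Cycle | $d^3$ | $d^2$ |
| Two-dimensional torus | $d^2$ | $d\log^2d$ |
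| Three-dimensional torus | $d^{5/3}$ | $d\log d$ |

**Scope.** All results concern reversible chains. Optimality for each chain is proved at constant accuracy, and the factor $\varepsilon^{-2}$ is proved optimal in the minimax sense. As in [1], estimates of $\gamma_\star$ and $\pi_\star$ bracket the mixing time within a factor $O(\log(1/\pi_\star))$.

**Sources of ideas.** Concentration of local times and the use of Foster's theorem come from work on cover times [6, 7]. The resistance embedding is that of Spielman and Srivastava [8]. The trace supermartingale is Tropp's [9]; we add a weight matrix built by chaining. Van Handel [10] obtained other dimension-free matrix bounds by chaining. The lower bounds use Doob transforms and the classical second-moment method for mixtures of alternatives.

## 2. Tools

A *network* is a symmetric function $c:V^2\to[0,\infty)$, with loops allowed. Write
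$$c(x)=\sum_yc(x,y),\qquad |c|=\sum_xc(x),\qquad \mathcal E_c(f)=\tfrac12\sum_{x,y}c(x,y)(f(x)-f(y))^2 .$$
Its walk has kernel $K(x,y)=c(x,y)/c(x)$. For connected $c$, effective resistance and local time are
$$R_c(x,y)=\max_{f\text{ nonconstant}}\frac{(f(x)-f(y))^2}{\mathcal E_c(f)},\qquad \ell^c_x(n)=\frac{\#\{0\le t<n:X_t=x\}}{c(x)} .$$
We omit $c$ from the notation when $c=Q$. Then $R(x,y)$ is the commute time and $\rho=\sqrt R$ is a metric. Distances and diameters refer to $\rho$. Standard facts about networks can be found in [12, 13].

Put $H=\max_{x,y}R(x,y)$. We have
$$t_{\rm hit}\le H\le2t_{\rm hit},\qquad \max\Big(\frac1{\pi_\star},\frac1\gamma\Big)\le H\le\frac2{\pi_\star\gamma},\qquad t_{\rm cov}\le t_{\rm hit}(1+\log d).\tag{2}$$
The middle bounds follow from $\mathcal E(1_x)\le\pi(x)$ and
$$\operatorname{Var}_\pi f\le\max_{x,y}(f(x)-f(y))^2\le2\operatorname{Var}_\pi f/\pi_\star.$$
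The last bound in (2) is Matthews' inequality.

Talagrand's chaining functional, in its net form [11, §2.3], is
$$G=\min_{(V_k)}\ \max_x\sum_{k\ge0}2^{k/2}\rho(x,V_k),\qquad V_k\subseteq V,\quad|V_0|=1,\quad|V_k|\le2^{2^k}.$$
We use the following published results.

**(F1)** [6, Theorem 1.9]. For every irreducible reversible chain, $t_{\rm cov}\asymp G^2$. In particular, if the commute times of two such chains satisfy $R\le\beta R'$, then $T_\delta\lesssim\beta T_\delta'$.

**(F2)** A special case of [11, Theorem 2.3.16]. Let $F\ge0$ be an increasing function of subsets of $V$. Suppose that
$$F\Big(\bigcup_{i\le m}B_i\Big)\ge\frac u2\sqrt{\log m}+\min_iF(B_i)$$
whenever $m\ge2$, $u>0$, and the nonempty sets $B_i$ lie in balls of radius $u/120$ whose centres are pairwise at least $u$ apart. Then $G\lesssim F(V)+\sqrt H$.

**(F3)** Lieb's inequality, in the form of [9, Corollary 3.3]. For a fixed symmetric matrix $M$ and a random symmetric matrix $Z$,
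$$\mathbb E\operatorname{tr}e^{M+Z}\le\operatorname{tr}\exp(M+\log\mathbb Ee^Z).$$

We also use Ville's inequality: a nonnegative supermartingale with initial mean at most $z$ ever reaches level $u$ with probability at most $z/u$.

**Lemma 5.** For the walk on a connected network $c$, with any initial law, any $\alpha\in(0,1]$ and any $s>0$,
$$\mathbb P\Big(\exists n:\ \ell^c_x(n)>(1+\alpha)\big(\ell^c_y(n)+sR_c(x,y)/\alpha\big)\Big)\le2e^{-s}.$$

*Proof.* Assume $x\ne y$. Let $u(z)$ be the probability of hitting $x$ before $y$ from $z$. Then
$$u-Ku=\frac1{R_c(x,y)}\Big(\frac{1_x}{c(x)}-\frac{1_y}{c(y)}\Big).$$
Put $h=1+\alpha u\in[1,2]$. Since $we^{1-w}\le1$ for all $w$, the process
$$h(X_n)\exp\sum_{t<n}\Big(1-\frac{Kh}{h}\Big)(X_t)=h(X_n)\exp\left[\frac{\alpha}{R_c(x,y)}\Big(\frac{\ell^c_x(n)}{1+\alpha}-\ell^c_y(n)\Big)\right]$$
is a supermartingale. Apply Ville's inequality. ∎

## 3. Proof of Theorem 1

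### Step 1: weighted links

We construct a finite family of *links* $e=\{x,y\}$, with $x\neq y$ and repetitions allowed, carrying weights $s_e\ge1$. Write $R_e=R(x,y)$. The family will have two properties.

- The weights satisfy $\sum_e\exp(-s_e)\le\delta/6$.
- Any two states are joined by a path of links with $\sum\sqrt{s_eR_e}\le\Gamma$, where $H\le\Gamma^2\lesssim T_\delta$.

Choose $k_0$ with $\log(6/\delta)\le2^{k_0}<2\log(6/\delta)$. Take nets attaining $G$, with $V_{k_1}=V$ for some $k_1\ge k_0$. Link all pairs in $V_{k_0}$ with weight $4\cdot2^{k_0}$. For $k_0<k\le k_1$, link all pairs in $V_{k-1}\times V_k$ with weight $4\cdot2^k$.

Level $k$ has at most $4^{2^k}$ links, so
$$\sum_e\exp(-s_e)\le\sum_{k\ge k_0}\exp(-2\cdot2^k)\le\exp(-2^{k_0})\le\delta/6.$$
Join each state to $V_{k_0}$ through its nearest points in the successive nets, and use at most one link inside $V_{k_0}$. By the triangle inequality, the resulting paths have cost $\lesssim G+\sqrt{H\log(6/\delta)}$. Now (F1) gives the second property. Discard any link that is used by none of these paths.

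### Step 2: local times

Put $\beta=\varepsilon/5$. Apply Lemma 5 to both orientations of each link, with $s=s_e$ and $\alpha=\beta\sqrt{s_eR_e}/\Gamma$. The total failure probability is at most $4\delta/6$.

Along each of our paths, the $\alpha$'s sum to at most $\beta$, and the terms $s_eR_e/\alpha$ sum to at most $\Gamma^2/\beta$. Hence, outside the failure event,
$$\ell_x(n)\le e^\beta(\ell_y(n)+\Gamma^2/\beta)\quad\text{for all }x,y,n.$$
Average over $y$, and then separately over $x$, using $\sum_x\pi(x)\ell_x(n)=n$. This gives
$$|\ell_x(n)-n|\le2\beta n+3\Gamma^2/\beta .\tag{3}$$
Also $|n\hat\pi_n(x)/\pi(x)-\ell_x(n)|\le1/\pi_\star\le\Gamma^2$. The first inequality of the theorem follows.

### Step 3: a weight matrix

Equip the space of functions modulo constants with the inner product $\mathcal E$. Let $u_{xy}$ represent the functional $f\mapsto f(x)-f(y)$. Then $\|u_{xy}\|^2=R(x,y)$, and the link vectors $u_e$ span the space.

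Apply Gram–Schmidt to the link vectors in order of increasing weight, skipping dependent ones. Let $D$ be diagonal in the resulting orthonormal basis, each basis vector receiving the weight of the link that produced it. Then
$$\operatorname{tr}e^{-D}\le\delta/6.$$
Each $u_e$ lies in the span of basis vectors of weight at most $s_e$, so $\|D^{1/2}u_e\|\le\sqrt{s_eR_e}$. Summing along paths gives
$$\|D^{1/2}u_{xy}\|\le\Gamma\quad\text{for all }x,y.$$

### Step 4: the Dirichlet form

Let $w_t=D^{1/2}u_{X_tX_{t+1}}/\Gamma$, $Y_t=w_t\otimes w_t$, and $\bar Y_t=\mathbb E[Y_t\mid X_0,\dots,X_t]$. Since $0\preceq Y_t\preceq I$, we have $e^{\theta Y_t}\preceq I+(e^\theta-1)Y_t$ for every real $\theta$. Operator monotonicity of the logarithm gives
$$\log\mathbb E[e^{\theta Y_t}\mid X_0,\dots,X_t]\preceq(e^\theta-1)\bar Y_t .$$
By (F3) and monotonicity of the trace exponential,
$$\operatorname{tr}\exp\Big(-D+\sum_{t<n}\big[\theta Y_t-(e^\theta-1)\bar Y_t\big]\Big)$$
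is a supermartingale. With probability at least $1-\delta/6$ it stays below $1$, and then the matrix in the exponent is negative definite for every $n$.

Evaluate the quadratic form of that matrix at $D^{-1/2}f$. With
$$B_n(f)=\tfrac12\sum_{x,y}\ell_x(n)Q(x,y)(f(x)-f(y))^2,$$
we obtain, for all $n$ and $f$,
$$\theta\, n\hat{\mathcal E}_n(f)-(e^\theta-1)B_n(f)\le\tfrac12\Gamma^2\mathcal E(f).$$
Take $\theta=\pm\beta$ and use $e^\theta-1\le\theta+\theta^2$. Except with probability $2\delta/6$,
$$|n\hat{\mathcal E}_n(f)-B_n(f)|\le\beta B_n(f)+\Gamma^2\mathcal E(f)/(2\beta).$$
By (3), $|B_n(f)-n\mathcal E(f)|\le(2\beta n+3\Gamma^2/\beta)\mathcal E(f)$. Together these give
$$|n\hat{\mathcal E}_n(f)-n\mathcal E(f)|\le(5\beta n+7\Gamma^2/\beta)\,\mathcal E(f).$$
The total failure probability is at most $\delta$. ∎

## 4. Proof of Theorem 2

Work on the event of Theorem 1. Suppose first that $\Delta_n\le\frac12$. Apply the Courant–Fischer formula to the Rayleigh quotients $\mathcal E(f)/\pi(f^2)$ and $\hat{\mathcal E}_n(f)/\hat\pi_n(f^2)$. Note also that the commute times $\hat R$ of $\hat P_n$ satisfy $\hat R\le2R$, so (F1) applies. We get
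$$\Big|\log\frac{1-\hat\lambda_j}{1-\lambda_j}\Big|\le\log\frac{1+\Delta_n}{1-\Delta_n}\le3\Delta_n\quad(j\ge2),\qquad \hat T_n\lesssim T_\delta .\tag{4}$$

Whatever the size of $\Delta_n$, we have $\hat{\mathcal E}_n\le(1+\Delta_n)\mathcal E$. Thus either $\hat T_n=\infty$ or $R\le(1+\Delta_n)\hat R$. In both cases
$$T_\delta\lesssim(1+\Delta_n)\hat T_n .\tag{5}$$
This inequality is what justifies the empirical error bars.

**(a)** Use Theorem 1 with $\varepsilon/12$ in place of $\varepsilon$. For $n\ge CT_\delta/\varepsilon^2$ we have $\Delta_n\le\varepsilon/6$, and (4) applies.

**(b)** Put $u=T_\delta/n$, and use Theorem 1 with the deterministic parameter $\min(1,\sqrt u)$. Then $\Delta_n\le C_1\max(u,\sqrt u)$, and (5) gives
$$u\le C_2\max(1,u)\,r_n^2/C_0^2 .$$
The constants $C_1,C_2$ do not depend on $C_0$. If $r_n\le1$ and $C_0$ is large, this forces $u<1$. It then gives
$$\Delta_n\le C_1\sqrt{C_2}\,r_n/C_0\le r_n/3.$$
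By (4), $\gamma\in I_n$. If $r_n>1$, coverage is trivial. Finally, $n\ge CT_\delta$ implies $\Delta_n\le\frac12$, and then (4) bounds $r_n$.

**(c)** Use Theorem 1 with parameters $\frac14$ and $e^{-s}$, for $s\ge1$. With probability at least $1-e^{-s}$ we have $\hat R\le2R$, and so $\hat T_n\lesssim T_\delta$, for all $n\ge C(t_{\rm cov}+st_{\rm hit})$. On that event $\tau\lesssim T_\delta/\varepsilon^2+st_{\rm hit}$. Integrating over $s$ bounds $\mathbb E\tau$.

Now use Theorem 1 with parameters $\varepsilon/24$ and $\delta$. Its event covers all times, including $\tau$. Since $\hat T_\tau/\tau\le\varepsilon^2/C_0^2$, inequality (5) gives
$$\Delta_\tau\le\varepsilon/24+C(1+\Delta_\tau)\varepsilon/C_0^2,$$
with $C$ independent of $C_0$. For large $C_0$ this implies $\Delta_\tau\le\varepsilon/6$, and (4) applies.

**(d)** The process $(X_t,t\bmod2)$ is an irreducible reversible chain $\tilde P$ with eigenvalues $\pm\lambda_j$. Its spectral gap is $\gamma_\star$. It therefore suffices to prove $T_\delta(\tilde P)\lesssim T_\delta^\star$.

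Every function on $V\times\{0,1\}$ has the form $f_1(x)+(-1)^sf_2(x)$. Its energy is $\mathcal E(f_1)+\mathcal E^+(f_2)$, where
$$\mathcal E^+(f)=\tfrac12\sum_{x,y}Q(x,y)(f(x)+f(y))^2\ge\gamma_\star\,\pi(f^2).$$
Let $v_x$ represent evaluation at $x$ for the inner product $\mathcal E^+$. The commute times of $\tilde P$ are then
$$\tilde R\big((x,s),(y,s')\big)=R(x,y)+\|v_x-(-1)^{s-s'}v_y\|^2 .$$
Since $\mathcal E(|f|)\le\mathcal E^+(f)$, we have
$$\min_\pm|f(x)\pm f(y)|=\big||f(x)|-|f(y)|\big|\le\rho(x,y)\sqrt{\mathcal E^+(f)} .\tag{6}$$
Choosing $y$ to minimise $|f|$ shows that $\|v_x\|\le\sqrt H+\gamma_\star^{-1/2}$. Hence $\tilde H\lesssim H+1/\gamma_\star$.

For any two vectors, some unit vector has absolute inner product with each at least $1/\sqrt2$ times that vector's norm: bisect the smaller angle between their lines. Apply this to $v_x\pm v_y$ and use (6). We get $\min_\pm\|v_x\pm v_y\|^2\le2R(x,y)$.

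So each lift of $x$ is within distance $\sqrt3\rho(x,y)$ of some lift of $y$. The nets $\tilde V_{k+1}=V_k\times\{0,1\}$ now give $\tilde G\le\sqrt{\tilde H}+\sqrt6\,G$. The claim follows from (F1). ∎

## 5. Proof of Theorem 3

Let $A=\{\underline g\ge g(P)/2\}$. We use two laws for the walk on a network $c$.

- For connected $c$, the law $\mathbb P_c$ starts from the fixed distribution $\pi$. By hypothesis, $\mathbb P_Q(A)\ge1-\delta$.
- For any nonzero $c$, the stationary law $\mathbb S_c$ starts from $c(\cdot)/|c|$.

### 5.1 Degenerate alternatives

Honesty implies
$$\mathbb S_c(A)\le\delta\quad\text{whenever }c(x)=0\text{ for some }x.\tag{7}$$
To see this, add $\zeta^2$ to every entry of $c$, and a further $\zeta$ to $c(x,x)$. The new chain is ergodic. The test function $1_x$ shows that its gap tends to $0$ as $\zeta\to0$, so for small $\zeta$ it gives $A$ probability at most $\delta$. Its stationary law on paths of length $n$ converges to $\mathbb S_c$, which proves (7).

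If $g=\gamma_\star$, then $\mathbb S_c(A)\le\delta$ also holds for every bipartite $c$. Here we add $\zeta$ to every entry and use the $\pm1$ test function of the bipartition.

We will need two entropy bounds. Let $0\ne c'\le c\le Q$, with $c$ connected, and let $K',K$ be the corresponding kernels. Put
$$L=|c'|\frac{d\mathbb S_{c'}}{d\mathbb P_c}=\frac{c'(X_0)}{\pi(X_0)}\prod_{t<n}\frac{K'(X_t,X_{t+1})}{K(X_t,X_{t+1})},\tag{8}$$
with $L=0$ on paths that are impossible under $\mathbb S_{c'}$. The first factor is at most $1$, and $\mathbb E_cL=|c'|$.

**Lemma 6.**

(i) If $c'(z,w)=h(z)h(w)c(z,w)$ with $0\le h\le1$, then $\mathbb E_c[L\log L]\le n\,\mathcal E_c(h)$.

(ii) If $c'$ is obtained from $c$ by deleting edges, then $\mathbb E_c[L\log L]\le n(|c|-|c'|)$.

*Proof.* By stationarity of $\mathbb S_{c'}$,
$$\mathbb E_c[L\log L]\le n\sum_{z,w}c'(z,w)\log\frac{K'(z,w)}{K(z,w)}.$$
In (i) the ratio is $h(w)/Kh(z)$. By symmetry of $c'$, we may replace $h(w)$ by $h(z)$ inside the logarithm. The sum becomes
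$$\sum_{z:\,c'(z)>0}c(z)h(z)Kh(z)\log\frac{h(z)}{Kh(z)}\le\sum_zc(z)h(z)\big(h(z)-Kh(z)\big)=\mathcal E_c(h).$$
In (ii) the sum is $\sum_zc'(z)\log(c(z)/c'(z))\le|c|-|c'|$. ∎

### 5.2 The terms involving $\log(1/\delta)$

We claim that
$$n\gtrsim(H+1/g)\log(1/\delta),\tag{9}$$
where $g=g(P)$.

Take $c=Q$ in (8). Suppose that $|c'|\ge\frac18$ and $\mathbb S_{c'}(A)\le\delta$. Data processing for relative entropy gives
$$\frac{\mathbb E_Q[L\log L]}{|c'|}+\log\frac1{|c'|}=\mathrm{KL}(\mathbb S_{c'}\|\mathbb P_Q)\ge(1-\delta)\log\frac1\delta-\log2 .$$
Since $\delta\le10^{-3}$, it follows that
$$\mathbb E_Q[L\log L]\ge\tfrac1{16}\log(1/\delta).\tag{10}$$

*Case 1: $1/g\ge4H$.* By (2), $g=\gamma_\star=1+\lambda_d\le\frac18$. Let $f$ be an eigenfunction for $\lambda_d$ with $\pi(f^2)=1$. Then $\mathcal E^+(f)=g$ and $\max|f|\ge1$, so (6) gives $|f|\ge\frac12$ everywhere.

The ordered pairs on which $f$ has equal signs therefore have $Q$-mass at most $2g$. Deleting them leaves a bipartite network. Lemma 6(ii) and (10) give $2ng\ge\frac1{16}\log(1/\delta)$.

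*Case 2: $1/g<4H$ and $H\ge8$.* Choose $x,y$ with $R(x,y)=H$. Let $h$ be the probability of hitting $x$ before $y$, so that $\mathcal E(h)=1/H$. Exchanging $x$ and $y$ if necessary, assume $\pi(h)\ge\frac12$.

The network in Lemma 6(i) has $c'(y)=0$ and $|c'|=\pi(h^2)-\mathcal E(h)\ge\frac18$. So (7) and (10) give $n/H\ge\frac1{16}\log(1/\delta)$.

*Case 3: $1/g<4H<32$.* Put $\beta=g/5\ge1/160$. The ergodic chain $(1-\beta)I+\beta P$ has gap less than $g/2$. It gives every path at least $\beta^n$ times its original probability. Honesty yields $\delta\ge\beta^n(1-\delta)$, so $n\gtrsim\log(1/\delta)$.

This proves (9).

### 5.3 The cover time term

We prove that $G\lesssim\sqrt{n+H}$. Together with (F1) and (9), this completes the proof of Theorem 3.

It is not enough that a short path misses some state. The missed state is random, whereas the alternative in (7) must be fixed. We therefore descend a tree of nested clusters. At each node we weaken the edges around one child, by an amount that cannot be detected when the child is unknown. If $n$ were too small, we could eventually remove a state altogether.

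**The tree.** A *separated tree* is a finite rooted tree whose nodes are nonempty subsets of $V$. Each non-leaf node $S$ has a scale $a>0$ and $m\ge2$ children. The children are subsets of $S$, are pairwise at least $a$ apart, and have diameter at most $a/30$. The *value* of the tree is the minimum, over root-to-leaf branches, of the sum of $a\sqrt{\log m}$ over the non-leaf nodes. At depth $k$ we have
$$a\le\operatorname{diam}S\le30^{-k}\sqrt H.$$

Let $F(B)$ be the supremum of the values of trees with root contained in $B$. Joining trees under a new root with scale $a=u/2$ verifies the hypothesis of (F2). A tree with two singleton leaves gives $F(V)\ge\sqrt{H\log2}$. So some tree has value at least $G/C$.

Working down from the root, replace each non-leaf node of original depth $k$ that has fewer than $(1000\cdot2^k)^4$ children by one of its children. Any branch loses at most
$$\sum_k30^{-k}\sqrt{4H\log(1000\cdot2^k)}\lesssim\sqrt H.$$
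Depths can only decrease. We obtain a separated tree with
$$\text{value}\ge G/C-C\sqrt H,\qquad m\ge(1000\cdot2^k)^4\ \text{ at every non-leaf node of depth }k.\tag{11}$$

**The induction.** Define
$$b_0=200(n+H),\qquad b_{k+1}=(1+2^{-k})^2(b_k+20\cdot2^{-k}H).$$
There is $b\asymp n+H$ with $b\ge\sup_kb_k$ and $b\ge10^4n$.

At depth $k$ we maintain a node $S$, a state $y\in S$, a network $c$, a number $\eta\in[2^{-k},1]$, a function $\chi:V\to[0,1]$, and an event $A_k\subseteq A$. They satisfy:

- **(I1)** $\eta Q\le c\le Q$, and $c(z,\cdot)=\eta Q(z,\cdot)$ whenever $\chi(z)>0$.
- **(I2)** $\chi=1$ on $S$, and $\mathcal E(\chi)(\operatorname{diam}S)^2\le1$.
- **(I3)** $\ell^c_y(n)\le b_k$ on $A_k$.
- **(I4)** Both $\mathbb P_c(A_k)$ and $|c|$ are at least $1-(2-2^{-k})/100$.

At the root, take $c=Q$, $\eta=1$, $\chi\equiv1$, any $y\in S$, and $A_0=A\cap\{\ell_y(n)\le b_0\}$. Since $\mathbb E_Q\ell_y(n)=n$, Markov's inequality gives (I4).

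Now suppose that $S$ is not a leaf. Let it have scale $a$ and children $S_1,\dots,S_m$, and let $K$ be the kernel of $c$.

**Step 1: functions with disjoint supports.** Choose $x_i\in S_i$. Let $f_i(z)$ be the probability that the $P$-walk from $z$ first hits $\{x_1,\dots,x_m\}$ at $x_i$.

The network $Q$ reduced to these $m$ points has conductances $-\mathcal E(f_i,f_j)\ge0$ for $i\neq j$, and the same effective resistances. Foster's theorem says that
$$\sum_{i<j}-\mathcal E(f_i,f_j)\,R(x_i,x_j)=m-1.$$
Since $\sum_jf_j=1$ and $R(x_i,x_j)\ge a^2$, we get $\sum_i\mathcal E(f_i)\le2m/a^2$.

Let $\phi_i(z)$ be the probability that the $P$-walk from $z$ first hits $\{x_1,\dots,x_m\}\cup\{\chi=0\}$ at $x_i$. The Dirichlet principle and (I2) give
$$\mathcal E(\phi_i)\le\mathcal E(\min(f_i,\chi))\le\mathcal E(f_i)+\mathcal E(\chi)\le\mathcal E(f_i)+a^{-2}.$$
Hence $\sum_i\mathcal E(\phi_i)\le3m/a^2$.

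Because $\sum_i\phi_i\le1$, the sets $U_i=\{\phi_i>\frac12\}$ are disjoint. The function
$$\psi_i=\min\big(1,(4\phi_i-2)_+\big)$$
is supported on $U_i$, and equals $1$ where $\phi_i\ge\frac34$.

By Markov's inequality, there is a set $J$ of at least $m/2$ indices $i$ satisfying
$$\mathcal E(\phi_i)\le12/a^2,\qquad\pi(U_i)+1_{U_i}(y)+K(y,U_i)\le12/m.\tag{12}$$
Each $\phi_i$ vanishes where $\chi=0$, and by (I1) the kernels $K$ and $P$ agree where $\chi>0$. Thus, for $i\in J$,
$$\mathcal E_c(\phi_i)=\eta\,\mathcal E(\phi_i)\le\frac{12\eta}{a^2},\qquad \phi_i\,(\phi_i-K\phi_i)=\frac{\mathcal E_c(\phi_i)}{c(x_i)}\,1_{x_i}.\tag{13}$$

**Step 2: we have $a^2\log m<\eta b$.** Suppose not. For $i\in J$, put $h_i=1-\psi_i$ and $c_i'(z,w)=h_i(z)h_i(w)c(z,w)$. Let $L_i$ be the corresponding variable (8).

By (I4) and (12), $\mathbb E_cL_i=|c'_i|\ge|c|-2\pi(U_i)\ge0.9$. Lemma 6(i) and (13) give
$$\mathbb E_c[L_i\log L_i]\le192n\eta/a^2\le192(n/b)\log m\le0.02\log m .$$
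Since $u\log u\ge-1$ and $m\ge10^{12}$, it follows that $\mathbb E_c[L_i;\,L_i>m]\le0.1$.

For $i\ne j$, disjointness of supports gives
$$K(h_ih_j)=1-K\psi_i-K\psi_j\le(Kh_i)(Kh_j).$$
Successive conditioning in (8) then shows that $\mathbb E_c[L_iL_j]\le1$.

Put $Y=|J|^{-1}\sum_{i\in J}L_i1\{L_i\le m\}$. Then $\mathbb E_cY\ge0.8$ and $\mathbb E_cY^2\le1+m/|J|\le3$. By Cauchy–Schwarz and (I4),
$$\mathbb E_c[Y1_A]\ge0.8-\sqrt{3\cdot0.02}>\tfrac12 .$$
But $c_i'(x_i)=0$, so (7) gives $\mathbb E_c[L_i1_A]\le\delta$ for every $i\in J$. This is a contradiction.

**Step 3: weakening the edges around one child.** By Step 2,
$$\xi:=\frac a{70}\sqrt{\frac{\log m}{\eta b}}<\frac1{70}.$$
For $i\in J$, define
$$c_i(z,w)=c(z,w)\big(1-\xi\max(\psi_i(z),\psi_i(w))\big).$$
Let $\Lambda_i(z,w)$ be the ratio of the kernel of $c_i$ to $K$. Let $M_i(t)=\prod_{s<t}\Lambda_i(X_s,X_{s+1})$ be the likelihood ratio of $\mathbb P_{c_i}$ to $\mathbb P_c$ at time $t$.

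Fix $z$, and write $\langle\cdot\rangle$ for the average over $w\sim K(z,\cdot)$. As a function of $w$, $\Lambda_i$ has mean one and is proportional to
$$1-\xi\psi_i(z)-\xi\big(\psi_i(w)-\psi_i(z)\big)_+ .$$
For distinct $i$, these positive parts have disjoint supports, so their covariances are nonpositive. Therefore
$$\langle\Lambda_i\Lambda_j\rangle\le1\qquad(i\ne j).\tag{14}$$

Next we bound the second moment of $M_i$. Put
$$q=\langle(\phi_i(w)-\phi_i(z))^2\rangle,\qquad \kappa_i(z)=\mathcal E_c(\phi_i)1_{x_i}(z)/c(x_i).$$
We have $\Lambda_i\le2$ and
$$\langle(\Lambda_i-1)^2\rangle\le16\xi^2q/(1-\xi)^2\le25\xi^2q.$$
By (13) and by Cauchy–Schwarz, respectively,
$$\langle\phi_i(w)^2-\phi_i(z)^2\rangle=q-2\kappa_i(z),\qquad\big|\langle(\Lambda_i^2-1)(\phi_i(w)^2-\phi_i(z)^2)\rangle\big|\le30\xi q\le q/2 .$$
So the function $W_i=1-50\xi^2\phi_i^2$, which takes values in $[\frac12,1]$, satisfies
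$$\begin{aligned}\langle\Lambda_i^2W_i(w)\rangle&\le W_i(z)+25\xi^2q-50\xi^2\big(q/2-2\kappa_i(z)\big)\\&=W_i(z)+100\xi^2\kappa_i(z)\ \le\ W_i(z)\,e^{200\xi^2\kappa_i(z)}.\end{aligned}$$
Consequently
$$M_i(t)^2\,W_i(X_t)\exp\big(-200\xi^2\mathcal E_c(\phi_i)\,\ell^c_{x_i}(t)\big)$$
is a $\mathbb P_c$-supermartingale.

Define
$$\sigma_i=n\wedge\min\{t\ge0:\ell^{c_i}_{x_i}(t+1)>b_{k+1}\}.$$
This is a stopping time, because local times at $t+1$ depend only on $X_0,\dots,X_t$. Since $c_i\le c$, we have $\ell^c_{x_i}(\sigma_i)\le\ell^{c_i}_{x_i}(\sigma_i)\le b$. Optional stopping and (13) give
$$\mathbb E_cM_i(\sigma_i)^2\le2\exp(2400\,\xi^2\eta b/a^2)\le2\sqrt m .$$

By (14), $M_i(t\wedge\sigma_i)M_j(t\wedge\sigma_j)$ is a supermartingale for $i\ne j$. Hence $|J|^{-1}\sum_{i\in J}M_i(\sigma_i)$ has mean $1$ and variance at most $4/\sqrt m$. We can therefore fix $i\in J$ with
$$\mathbb E_c[M_i(\sigma_i)1_{A_k}]\ge\mathbb P_c(A_k)-2m^{-1/4}.\tag{15}$$

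**Step 4: the next stage.** Move to the node $S_i$, the state $x_i$ and the network $c_i$. Set
$$\eta'=(1-\xi)\eta,\qquad\chi'=\min\big(1,(8\phi_i-6)_+\big),\qquad A_{k+1}=A_k\cap\{\sigma_i=n\}.$$

*(I1).* Clearly $\eta'\ge2^{-k-1}$ and $\eta'Q\le c_i\le Q$. If $\chi'(z)>0$, then $\psi_i(z)=1$ and $\chi(z)>0$. So $c_i(z,\cdot)=\eta'Q(z,\cdot)$.

*(I2).* For $z\in S_i$, (12) gives $1-\phi_i(z)\le\rho(z,x_i)\sqrt{12}/a\le\sqrt{12}/30<\frac18$. So $\chi'(z)=1$. Also $\mathcal E(\chi')\le768/a^2$, while $(\operatorname{diam}S_i)^2\le a^2/900$.

*(I3).* This follows from the definition of $\sigma_i$.

*(I4).* By (12), $c_i(y)\ge(1-12/m)c(y)\ge c(y)/(1+2^{-k})$. So $A_k\setminus A_{k+1}$ is contained in the event
$$E=\big\{\sigma_i<n,\ \ \ell^{c_i}_{x_i}(\sigma_i+1)>b_{k+1},\ \ \ell^{c_i}_y(\sigma_i+1)\le(1+2^{-k})b_k\big\}.$$
This event is determined by $X_0,\dots,X_{\sigma_i}$. Changing measure shows that the left side of (15) is at most $\mathbb P_{c_i}(A_{k+1})+\mathbb P_{c_i}(E)$.

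Apply Lemma 5 to $c_i$ with $\alpha=2^{-k}$ and $s=k+10$. Since $x_i,y\in S$,
$$R_{c_i}(x_i,y)\le R(x_i,y)/\eta'\le2^{k+1}900^{-k}H.$$
Thus $sR_{c_i}(x_i,y)/\alpha\le20\cdot2^{-k}H$, and the definition of $b_{k+1}$ gives $\mathbb P_{c_i}(E)\le2e^{-k-10}$. By (11) and (15),
$$\mathbb P_{c_i}(A_{k+1})\ge\mathbb P_c(A_k)-2m^{-1/4}-2e^{-k-10}\ge\mathbb P_c(A_k)-2^{-k}/200 .$$
Also $|c_i|\ge|c|-24/m\ge|c|-2^{-k}/200$. This proves (I4).

**Conclusion.** The induction continues until it reaches a leaf. At every step,
$$\sqrt{\eta'}\le\sqrt\eta\,(1-\xi/2)=\sqrt\eta-\frac{a\sqrt{\log m}}{140\sqrt b}.$$
Since $\eta$ starts at $1$ and stays positive, the value of the tree is at most $140\sqrt b$. By (11), $G\lesssim\sqrt{n+H}$. ∎

## 6. Proof of Theorem 4

The upper bound follows from Theorem 2(d) and (2).

For the lower bound, let $V=\{1,\dots,d\}$ and put
$$q=2p,\qquad\beta=2g_0,\qquad\xi=5\varepsilon\le\tfrac14,\qquad\mu=(q,\dots,q,\,1-(d-1)q).$$
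Let $P_0(x,y)=(1-\beta)1\{x=y\}+\beta\mu(y)$. For $1\le i<d$, obtain $P_i$ by replacing $\beta$ with $\beta(1-\xi)$ in row $i$.

**These chains belong to the class.** The chain $P_0$ is reversible with respect to $\mu$ and has $\gamma_\star=\beta$. The chain $P_i$ is reversible with respect to the weights obtained from $\mu$ by dividing $\mu(i)$ by $1-\xi$. So its minimum stationary probability is at least $(1-\xi)q\ge p$.

The matrix $I-P_i$ has eigenvalue $0$ on constants, and eigenvalue $\beta$ on the $(d-2)$-dimensional space $\{f:f(i)=0,\ \mu(f)=0\}$. Its trace shows that the remaining eigenvalue is $\beta(1-\xi(1-q))$. As $\beta\le\frac12$,
$$g_0\le\gamma_\star(P_i)=\beta(1-\xi(1-q))\le\beta(1-\xi/2).$$

Since $(1+\varepsilon)(1-\xi/2)<1-\varepsilon$, an estimator with the required guarantee yields an event $B$ with $\mathbb P_0(B)\le\delta$ and $\mathbb P_i(B)\ge1-\delta$ for all $1\le i<d$.

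**Likelihood ratios.** Start every chain at state $d$, and let $L_i=d\mathbb P_i/d\mathbb P_0$. Different alternatives change different rows, so successive conditioning gives $\mathbb E_0[L_iL_j]=1$ for $i\ne j$.

Define $M(x,y)=P_i(x,y)^2/P_0(x,y)$, so that $\mathbb E_0L_i^2=(M^n\mathbf 1)(d)$. Put $\zeta=16\xi^2\le1$, $w=1+\zeta1_i$ and $r=\beta(1-q)\le\frac12$. For $x\ne i$ we have $Mw(x)=1+\zeta\beta q$. At $i$,
$$Mw(i)=(1+\zeta)\Big(1+\frac{\xi^2r}{1-r}\Big)-\zeta(1-\xi)^2r\le1+\zeta+4\xi^2r-9\xi^2r\le w(i).$$
Thus $Mw\le(1+\zeta\beta q)w$. Since $w\ge1$ and $w(d)=1$,
$$\mathbb E_0L_i^2\le\exp(1600\,npg_0\varepsilon^2).$$

Let $\bar L$ be the average of $L_1,\dots,L_{d-1}$. By Cauchy–Schwarz,
$$(1-2\delta)^2\le\big(\mathbb E_0[(\bar L-1)1_B]\big)^2\le\delta\operatorname{Var}_0\bar L\le\frac{\delta}{d-1}\exp(1600\,npg_0\varepsilon^2).$$
For $d\ge2$ and $\delta\le\frac1{10}$, we have $(d-1)(1-2\delta)^2/\delta\ge\sqrt{d/\delta}$. Therefore
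$$n\ge\frac{\log(d/\delta)}{3200\,p\,g_0\,\varepsilon^2}.\qquad∎$$
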